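\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{Unique reconstruction of misaligned rings and tori around a
Schwarzschild black hole from line profiles and flux maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the inverse problem for finitely many mutually inclined rings or
tori around a Schwarzschild black hole, with light bending treated exactly.
For narrow Keplerian rings, we prove that the blended line profile determines
the number of rings and the radius, viewing inclination and intrinsic line
width of each. The peaks need not be resolved, the emissivities may be unknown
analytic functions, and images of all orders may contribute. The profile
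restricts the mutual misalignment only to a range, which we find exactly.
Adding the photocentre determines every rotation axis. For tori of constant
specific angular momentum and uniform surface intensity, any patch of the
bolometric flux map determines all parameters of the torus seen in it,
including its axis and sense of rotation. One isophote of each torus, and no
other, is exactly straight, and it gives the projected axis directly.
\end{abstract}

\section*{Introduction}

Horizon-scale interferometry \cite{EHT} and X-ray spectroscopy probe gas
within a few gravitational radii of a black hole. The geometry of the gas is
usually inferred by fitting ray-traced models. A good fit measures that
geometry only if no other geometry produces the same signal. In idealized
models this question can be settled exactly.

Cunningham \cite{Cunningham} found numerically that the two edges of the line
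from one ring fix its radius and inclination. This became a practical
diagnostic \cite{Pariev}, with accurate approximate formulae in Schwarzschild
spacetime \cite{Pechacek}. Karas and Sochora \cite{KarasSochora,Sochora}
proposed reconstructing several rings from their horns, assuming a common
plane, a known inclination and resolved horns. Gates et al.\ \cite{Gates24}
classified the edges and kinks of the line from an equatorial disk. Such
analyses use the property that the frequency shift has just one maximum and
one minimum around a ring \cite{Gates24,Gates20}. We know of no published
proof of this property for exact light bending.

The emitting components need not share a plane. Disk tearing \cite{Nixon} and
successive accretion episodes \cite{PugStu} can leave mutually inclined rings
or tori. Line profiles of warped disks have been computed in
\cite{Fragile,Abarr,Surgent}. Simulated images show that neglecting a tilt can
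bias the inferred parameters \cite{Feyan}.

Our starting point is the work of Ovchinnikov, Schee and Stuchl\'ik
\cite{OSS}, who ray-traced pairs of misaligned rings and tori in Schwarzschild
spacetime. In their examples the line has up to four peaks, and the line and
the flux map respond to the tilt of the components. They proposed these
features as diagnostics of non-coplanar structure. Whether the features
determine the structure was not addressed. The closest uniqueness theorem we
know is due to Hioki \cite{Hioki}, who recovers the Kerr spin and inclination
from a segment of the critical curve. It concerns the spacetime and does not
involve the emitting matter.

Here we prove uniqueness theorems for both source models of \cite{OSS}, for
any finite number of components. We also identify exactly which information
about the orientations is absent from the spectrum. All results are analytic.

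\section{Model}

We set $G=c=M=1$. The observer is at infinity in the direction of the unit
vector $\vec o$. A pixel is a vector $\vec X\perp\vec o$ measured from the
black hole, and $b=|\vec X|$ is its impact parameter. The unit vector along
the angular momentum of a component is written as
\begin{equation}
 \vec n=\cos\theta\,\vec o+\sin\theta\,\vec e_\eta,\qquad
 \vec e_\xi=\vec o\times\vec e_\eta,\qquad
 \vec X=\xi\,\vec e_\xi+\eta\,\vec e_\eta ,
\end{equation}
where $\vec e_\eta$ is a unit vector in the screen. Thus $\vec n$ includes the
sense of rotation, and each component has its own screen coordinates
$(\xi,\eta)$. Its viewing inclination is $\iota=\min(\theta,\pi-\theta)$. We
assume $0<\iota<\pi/2$ throughout, which excludes only exactly face-on and
exactly edge-on components.

A photon arriving at $\vec X$ has specific angular momentum
\begin{equation}
 l=\vec n\cdot(\vec X\times\vec o)=\xi\sin\iota \label{eq:l}
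\end{equation}
about this axis. We use the reciprocal frequency shift $x=1/g=\nu_e/\nu_o$ and
the abbreviations $u=1/r$ and $V(u)=u^2-2u^3$. All proofs are collected in
Appendix~\ref{app}.

\subsection*{Rings}

We consider $N$ narrow Keplerian rings with distinct radii $r_j\ge6$. On a
ring of radius $r$,
\begin{equation}
 x=\gamma(1-\Omega l),\qquad \gamma=(1-3/r)^{-1/2},\qquad \Omega=r^{-3/2}.
 \label{eq:xring}
\end{equation}
The point at azimuth $\varphi$ on ring $j$ has images of order $n=0,1,\dots$,
at pixels $\vec X_{jn}(\varphi)$ and with shifts $x_{jn}(\varphi)$. As in
\cite{OSS}, the emitted line is Gaussian with known rest frequency $\nu_0$,
and the rings do not shadow one another. The observed profile is
\begin{equation}
 F(\nu)=\sum_{j=1}^N\sum_{n=0}^{n_j}\int_0^{2\pi}w_{jn}(\varphi)
 \exp\left[-\frac{(\nu x_{jn}(\varphi)-\nu_0)^2}{\sigma_j^2}\right]
 \diff\varphi . \label{eq:F}
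\end{equation}
The widths $\sigma_j>0$ and the highest visible orders $n_j\le\infty$ are
unknown. So are the weights $w_{jn}$. We require only that they be positive,
periodic and real analytic, with $\sum\int w_{jn}\,\diff\varphi<\infty$. This
allows for azimuthal structure and limb darkening.

The model of \cite{OSS} has $n_j=0$ and
\begin{equation}
 w=I_0\,\Delta r\;g^3
 \left|\frac{\partial(\xi,\eta)}{\partial(r,\varphi)}\right| ,
 \label{eq:uniform}
\end{equation}
with $I_0\Delta r$ constant on each ring. We call this the uniform model.
Appendix~\ref{app:ring} shows that its weights are admissible.

Inserting a factor $\vec X_{jn}(\varphi)$ under the integral in (\ref{eq:F})
defines the first moment $\vec C(\nu)$. Spectroastrometry \cite{Stern}
measures the angular photocentre $\mu\vec C/F$, where $\mu>0$ is the
mass-to-distance ratio of the black hole.

\subsection*{Tori}

Each torus is a bounded Polish doughnut \cite{AJS} with constant specific
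angular momentum $\ell>0$. It lies outside the photon sphere $r=3$. Its
surface is an equipotential $W=W_0$, on which the fluid has specific energy
$E=e^{W_0}<1$. If $\theta'$ is the angle from $\vec n$, normalization of the
four-velocity gives the surface equation\footnote{This is Eq.~(4) of
\cite{OSS} with the factor $r^2-2M$ in its denominator read as $r-2M$, in
agreement with Table~2 of that paper.}
\begin{equation}
 h\sin^2\theta'=E^2\ell^2u^2,\qquad h=\frac{E^2}{1-2u}-1>0 .
 \label{eq:surface}
\end{equation}
A ray traced back from the screen ends on the first surface it meets. Each
torus has a uniform, isotropic surface intensity $I_e>0$, so the bolometric
flux map is $F_o(\vec X)=g^4I_e$. A torus is therefore specified by
$(E,\ell,\vec n,I_e)$. For tori we take the screen scale in units of $M$ as
known.

\section{Results}

We first treat the unresolved radiation of rings and then the resolved images
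of tori.

\subsection*{Multi-ring system}

The reconstruction rests on the following properties of one ring. Put
\begin{equation}
 b_s=\frac r2\left(1+\sqrt{1+4/r}\right),\qquad b_t=\frac{r}{\sqrt{1-2/r}} .
\end{equation}

\begin{theorem}\label{th:horn}
In every image order $n$, the shift $x$ has exactly two critical points around
the ring, and both are non-degenerate. The critical values are
$\gamma(1\mp\Omega L_n)$, where $L_0>L_1>\dots>0$ and
$\partial L_0/\partial\iota>0$. The critical values $x_-<x_+$ of the primary
image give
\begin{gather}
 r=\frac{3(x_++x_-)^2}{(x_++x_-)^2-4},\qquad
 L_0=r^{3/2}\,\frac{x_+-x_-}{x_++x_-}, \label{eq:r}\\
 \cos\iota=\max_{L_0\le b\le b_t}\sqrt{1-\frac{L_0^2}{b^2}}\;
 \sin\int_0^{1/r}\frac{\diff v}{\sqrt{b^{-2}-V(v)}}, \label{eq:iota}\\
 L_0/b_t\le\sin\iota\le L_0/b_s . \label{eq:bounds}
\end{gather}
They are attained at the pixels
\begin{equation}
 \vec X_\pm=\mp\frac{L_0}{\sin\iota}\,\vec e_\xi+\eta_*\vec e_\eta,
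 \qquad\text{with}\quad \eta_*\cos\theta>0 . \label{eq:pixels}
\end{equation}
\end{theorem}

Each image thus has exactly two horns, meaning singularities of its
unbroadened profile. Smooth lensing maxima \cite{Matt} may occur between them.
The elementary bounds (\ref{eq:bounds}) differ by $7\%$ at $r=6$, $2.4\%$ at
$r=10$ and $0.6\%$ at $r=20$, at every inclination.

For two rings the horn positions are not enough, because they can be paired in
different ways. Take primary horns at $x=1.0$, $1.1$, $1.3$ and $1.6$, and
apply (\ref{eq:r}) and (\ref{eq:bounds}). The pairs $(1.0,1.6)$ and
$(1.1,1.3)$ describe rings at $r\simeq7.35$ and $9.82$ whose inclinations
differ by more than $18^\circ$. The pairs $(1.1,1.6)$ and $(1.0,1.3)$ describe
rings at $r\simeq6.65$ and $12.30$ whose inclinations differ by less than
$2^\circ$. Horns can also coincide, or merge through line broadening. The full
profile removes all these ambiguities.

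\begin{theorem}\label{th:rings}
\emph{(a)} The profile (\ref{eq:F}) on any open frequency interval determines
$N$ and, up to relabelling, all of $(r_j,\iota_j,\sigma_j,n_j)$. It also
determines the separate profile of every image of every ring.

\emph{(b)} It contains no further information about the axes: every choice of
the $\vec n_j$ with the same $\iota_j$ yields the same profile.

\emph{(c)} The profile and the photocentre $\mu\vec C/F$ on that interval
determine every $\vec n_j$, as well as $\mu$.
\end{theorem}

The angle $\Theta$ between the axes of rings $A$ and $B$ satisfies
\[
 \cos\Theta=\pm\cos\iota_A\cos\iota_B
 +\sin\iota_A\sin\iota_B\;\vec e_{\eta A}\cdot\vec e_{\eta B}.
\]
By part (b), the sign and the scalar product are unconstrained. The values of
$\Theta$ compatible with a given spectrum are therefore exactly those with
\begin{equation}
 |\iota_A-\iota_B|\le\Theta\le\iota_A+\iota_B
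 \quad\text{or}\quad
 |\iota_A-\iota_B|\le\pi-\Theta\le\iota_A+\iota_B . \label{eq:range}
\end{equation}
A spectrum establishes non-coplanarity if and only if two of the recovered
inclinations differ. It never distinguishes co-rotation from counter-rotation.

In the uniform model the reconstruction is also stable. Fix $N$, order the
radii as $r_1<\dots<r_N$, and collect the parameters
$(r_j,\iota_j,\sigma_j,(I_0\Delta r)_j)$ in a vector $\lambda$.

\begin{theorem}\label{th:stable}
For every compact set of admissible parameters and every bounded open
frequency interval $\mathcal B$, there is a constant $C_0$ such that
\[
 |\lambda-\lambda'|\le C_0\,\|F_\lambda-F_{\lambda'}\|_{L^2(\mathcal B)}
\]
for all $\lambda,\lambda'$ in that set.
\end{theorem}

The compact set may include configurations in which horns of different rings
coincide.

\subsection*{Multi-torus system}

On the surface (\ref{eq:surface}) the fluid four-velocity has time component
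$E/(1-2u)=(1+h)/E$ and azimuthal component
$E\ell u^2/\sin^2\theta'=h/(E\ell)$. Contracting it with the photon momentum
and using (\ref{eq:l}), we obtain
\begin{equation}
 \frac Eg=1+\left(1-\frac{\xi}{d}\right)h,\qquad d=\frac{\ell}{\sin\iota}.
 \label{eq:gtorus}
\end{equation}
The path of the ray enters only through $h$, and it drops out when $\xi=d$.

\begin{theorem}\label{th:line}
In the image of a torus, including all higher-order images, $F_o=E^4I_e$
precisely on the straight line $\xi=d$. The flux is larger for $\xi>d$ and
smaller for $\xi<d$. Every straight segment of the image along which the flux
is constant lies on this line. The line crosses the unobscured image whenever
$\sin\iota>\ell/r_{\rm out}$, where $r_{\rm out}$ is the outer radius.
\end{theorem}

For the inner and outer tori of \cite{OSS}, the last condition holds when
$\iota\ge28^\circ$ and $\iota\ge20^\circ$, respectively. The straight isophote
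can be recognized without knowing any parameter of the torus. The
perpendicular to it from the centre of the screen is $d\,\vec e_\xi$, which
gives both the oriented projected axis and $\ell/\sin\iota$.

Two coaxial tori have parallel straight isophotes. These lie on the same side
of the centre for co-rotation and on opposite sides for counter-rotation.
Non-parallel straight isophotes prove misalignment.

The full orientation is determined even when the straight isophote is hidden.

\begin{theorem}\label{th:tori}
If the images of two tori have the same flux on a common set of pixels of
positive area, the tori have the same $(E,\ell,\vec n,I_e)$.
\end{theorem}

This applies to any finite number of tori with mutual occultation. Suppose two
systems have the same flux map on some region, and a torus of the first system
is seen on a part of it with positive area. Some torus of the second system is
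then seen on a positive-area subset of that part, so the two tori coincide. In
particular, a strip of any non-zero width across the visible parts of two tori
determines their mutual inclination and relative sense of rotation.

\section{Discussion}

These results give a precise form to the diagnostics proposed in \cite{OSS}. A
four-peaked line is not by itself evidence of misalignment, since coplanar
rings also produce one. The evidence lies in unequal viewing inclinations, and
(\ref{eq:range}) is all that the spectrum can say about the mutual angle.
Compared with the ring decomposition of \cite{KarasSochora},
Theorem~\ref{th:rings} needs no common plane, prior inclination or resolved
horns. Unlike that work, it is restricted to zero spin.

Light bending is what fixes the full axis. With straight rays, an axisymmetric
ring has the same image and velocity field for $\theta$ and $\pi-\theta$. In
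Schwarzschild spacetime the primary horns are emitted behind the plane of the
sky, and the sign of $\eta_*$ in (\ref{eq:pixels}) identifies the far side.
The last step in the proof of Theorem~\ref{th:tori} likewise uses the fact
that a ray does not sweep out exactly the angle $\pi$.

The theorems concern idealized sources. The rings are infinitesimally narrow,
and the tori have constant $\ell$ and uniform surface intensity. We do not
estimate the constant in Theorem~\ref{th:stable}, which may be large for broad
lines or narrow frequency intervals. For tori we prove uniqueness but no error
estimate. We also leave open whether a single cut of zero width, the
$\alpha$-profile of \cite{OSS}, can replace the strip.

\section{Conclusions}

For finitely many misaligned components around a Schwarzschild black hole we
have established the following.
\begin{enumerate}
\item Every image of a Keplerian ring has exactly two horns, and the frequency
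intervals of successive images are strictly nested.
\item A blended line determines the number of rings and their radii, viewing
inclinations and line widths, for unknown analytic emissivities. In the
uniform model the inversion is Lipschitz stable.
\item The spectrum restricts each mutual angle exactly to the range
(\ref{eq:range}). Together with the photocentre it determines the angle.
\item The only straight isophote of a Polish doughnut is parallel to its
projected axis, at distance $\ell/\sin\iota$ from the centre of the screen.
\item Any visible patch of a torus determines its size, surface intensity,
axis and sense of rotation.
\end{enumerate}

\appendix
\section{Light bending and proofs of the theorems}\label{app}

\subsection{Null geodesics}\label{app:rays}

We use the standard planar description of the rays \cite{Luminet}. After
sweeping an angle $\psi$, the ray traced back from $\vec X$ lies in the
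direction
\begin{equation}
 \vec e_r=\cos\psi\,\vec o+\sin\psi\,\vec X/b \label{eq:er}
\end{equation}
at inverse radius $U(\psi;P)$, where $P=b^{-2}$ and
\begin{equation}
 U''+U=3U^2,\quad U(0)=0,\quad U'(0)=\sqrt P,\quad U'^2=P-V(U).
 \label{eq:orbit}
\end{equation}
In this subsection and the next, primes denote $\partial/\partial\psi$.

Fix $0<u<1/3$. A ray with $P\ge V(u)$ first reaches $U=u$ at
\begin{equation}
 \psi=\int_0^u\frac{\diff v}{\sqrt{P-V(v)}} . \label{eq:first}
\end{equation}
If $P=V(p)$ with $u<p<1/3$, it turns at $U=p$ and returns to $U=u$ at
\begin{equation}
 \psi=T(p;0)+T(p;u),\qquad
 T(p;a)=\int_a^p\frac{\diff v}{\sqrt{V(p)-V(v)}} . \label{eq:second}
\end{equation}
The two branches meet at $\psi_t=T(u;0)$, where $b$ takes its largest value
$b_t$.

\begin{lemma}\label{lem:P}
Equations (\ref{eq:first}) and (\ref{eq:second}) define a real-analytic
function $P(u,\psi)$ for all $\psi>0$, with $\partial_uP>0$. Moreover
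$\psi_t>\pi/2$, and
\begin{align*}
 &P'<0,\quad P''>0 &&\text{for }\psi<\psi_t,\\
 &P'>0,\quad P''>-2\sqrt3\,P' &&\text{for }\psi>\psi_t .
\end{align*}
\end{lemma}

\begin{proof}
On the first branch $\psi_P<0$ and $\psi_{PP}>0$, and $\psi\to0$ as
$P\to\infty$. Hence $P'<0$ and $P''=-\psi_{PP}/\psi_P^3>0$.

On the second branch substitute $v=pz$ to obtain
\begin{equation}
 T(p;a)=\int_{a/p}^1K\,\diff z,\quad
 K=\frac1{\sqrt{(1-z^2)(1-pm)}},\quad m=2+\frac{2z^2}{1+z}. \label{eq:T}
\end{equation}
Here $3z\le2+z^2\le m\le3$. Since $K>(1-z^2)^{-1/2}$, we have $\psi_t>\pi/2$.
Put $\epsilon=1-3p$. Differentiation gives
\[
 T_p=B+\int_{a/p}^1K_p\,\diff z,\qquad
 B=\frac{a}{p\sqrt{V(p)-V(a)}},\qquad K_p=\frac{mK}{2(1-pm)} .
\]
The term $B$ is non-negative and non-increasing in $p$. A second
differentiation of the integral gives a boundary term of at most
$3B/(2\epsilon)$ and the integrand $K_{pp}\le9K_p/(2\epsilon)$. Adding the
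cases $a=0$ and $a=u$ yields
\begin{equation}
 \psi_p>0,\qquad \psi_{pp}\le\frac9{2\epsilon}\,\psi_p . \label{eq:upper}
\end{equation}
For a lower bound keep only $T(p;0)$ and put $s=\sqrt{1-z^2}$. Using $m\ge3z$
and $1-pm\le\epsilon+ps^2$, we find
\begin{equation}
 \psi_p\ge\frac32\int_0^1\frac{\diff s}{(\epsilon+ps^2)^{3/2}}
 =\frac3{2\epsilon\sqrt{1-2p}} . \label{eq:lower}
\end{equation}
In particular, $\psi\to\infty$ as $p\to1/3$. Since $P_p=2p\epsilon$, we have
$P'>0$, and (\ref{eq:upper}) gives
\[
 \frac{P''}{P'}=\frac1{\psi_p}\left(\frac1p-\frac3\epsilon
 -\frac{\psi_{pp}}{\psi_p}\right)\ge-\frac{21/2-1/p}{\epsilon\,\psi_p}.
\]
By convexity, $(1-2p)^{-1/2}\ge\sqrt2\,(\tfrac12+2p)$. Together with
(\ref{eq:lower}) and $3\sqrt6>7$, this implies
\[
 2\sqrt3\,\epsilon\,\psi_p+\frac1p>\frac72+14p+\frac1p
 \ge\frac72+2\sqrt{14}>\frac{21}2 .
\]
Therefore $P''/P'>-2\sqrt3$.

Finally, $\partial_PU=-U'\psi_P>0$ on both branches. At $\psi_t$,
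differentiating the first integral in (\ref{eq:orbit}) gives
$\partial_PU=1/[2u(1-3u)]>0$. The implicit function theorem for $U(\psi;P)=u$
now gives analyticity and $\partial_uP>0$ everywhere.
\end{proof}

\subsection{Frequency shift around a ring}\label{app:ring}

Measure $\varphi$ in the sense of rotation from the point of the ring nearest
the observer. Then
$\vec e_r=\cos\varphi\,(\sin\theta\,\vec o-\cos\theta\,\vec e_\eta)
-\sin\varphi\,\vec e_\xi$. By (\ref{eq:er}), the image of order $n$ has
$n\pi<\psi<(n+1)\pi$ and
\begin{equation}
 \cos\psi=\sin\iota\cos\varphi,\qquad
 (\xi,\eta)=-\frac{b}{\sin\psi}\,(\sin\varphi,\ \cos\theta\cos\varphi).
 \label{eq:image}
\end{equation}
These functions are analytic in $\varphi$. The Jacobian in (\ref{eq:uniform})
equals $b\,|\partial_rb|\cos\iota/\sin^2\psi$, which is positive and analytic
by Lemma~\ref{lem:P}. Both it and $x(\varphi)$ depend on $\vec n$ only through
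$\iota$. This proves Theorem~\ref{th:rings}(b).

\begin{proof}[Proof of Theorem~\ref{th:horn}]
\emph{Critical points.} Put $\Lambda=l^2$ and $S=\cos^2\iota/\sin^2\psi$.
Equations (\ref{eq:l}) and (\ref{eq:image}) give
\begin{equation}
 \Lambda P+S=1 . \label{eq:Lambda}
\end{equation}
The half-ring $0<\varphi<\pi$ maps diffeomorphically onto the interval
$|\psi-(n+\tfrac12)\pi|<\iota$. The function $\Lambda(\psi)$ is positive there
and vanishes at the ends. At a critical point,
\[
 \Lambda P'=-S',\qquad P\Lambda''=-(\Lambda P''+S'').
\]
Also $S'=-2S\cot\psi$ and $S''=2S(1+3\cot^2\psi)\ge2\sqrt3\,|S'|$. If
$\psi\le\psi_t$, then $P''\ge0$ and $S''>0$, so $\Lambda''<0$. If
$\psi>\psi_t$, Lemma~\ref{lem:P} gives
\[
 \Lambda P''+S''>2\sqrt3\,(|S'|-\Lambda P')=0,
\]
and again $\Lambda''<0$. Every critical point is thus a non-degenerate
maximum, so there is exactly one. Call the maximum value $L_n^2$. The function
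$l(\varphi)$ is odd and has simple zeros at $0$ and $\pi$. It therefore has
exactly two critical points, both non-degenerate, with values $\pm L_n$.
Equation (\ref{eq:xring}) transfers this to $x$ and gives (\ref{eq:r}).

\emph{The primary image.} Since $\psi_t>\pi/2$, we have
$\Lambda'(\pi/2)=-\Lambda P'/P>0$. The maximum thus lies at some
$\psi_*>\pi/2$. There $\cos\varphi<0$, and (\ref{eq:image}) gives
(\ref{eq:pixels}). Also $S'(\psi_*)>0$, so $P'(\psi_*)<0$ and
$\psi_*<\psi_t$. At fixed $\psi$ we have $\partial_\iota\Lambda>0$, and hence
$\partial L_0/\partial\iota>0$.

\emph{Bounds.} Equation (\ref{eq:orbit}) is equivalent to
\[
 U(\psi)=\frac{\sin\psi}b+3\int_0^\psi\sin(\psi-t)\,U(t)^2\,\diff t .
\]
So $U\ge\sin\psi/b$ on $[0,\pi/2]$. Inserting this in the integral gives
$U(\pi/2)\ge b^{-1}+b^{-2}$, that is, $b(\pi/2)\ge b_s$. By (\ref{eq:Lambda}),
$b(\pi/2)\sin\iota\le L_0\le b_t\sin\iota$, which proves (\ref{eq:bounds}).

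\emph{Nesting.} For $r\ge6$ we have $b_s^2\ge(3+\sqrt{15})^2>47>1/V(5/27)$.
The ray with impact parameter $b(\pi/2)$ therefore turns at some $p<5/27$. By
(\ref{eq:T}),
\[
 T(p;0)\le\frac{\pi}{2\sqrt{1-3p}}<\frac{3\pi}4 .
\]
This ray returns to radius $r$ at $\psi=2T(p;0)-\pi/2<\pi$. Hence
$\psi_t<\pi$, and for $\psi\ge\pi$ the function $b(\psi)$ is strictly
decreasing and smaller than $b(\pi/2)$. It follows that
$L_1<b(\pi/2)\sin\iota\le L_0$. Since $S$ has period $\pi$, it also follows
that $L_{n+1}<L_n$ for $n\ge1$.

\emph{Inclination.} On $(0,\pi)$ we have $1-S\le L_0^2P$, that is,
$\cos^2\iota\ge(1-L_0^2P)\sin^2\psi$. Equality holds at $\psi_*$, which lies
on the branch (\ref{eq:first}). This proves (\ref{eq:iota}).
\end{proof}

\subsection{Separation of blended line profiles}

For an interval $J=[a,\bar a]\subset(0,\infty)$, let $\mathcal H(J)$ be the
space of functions
\[
 f(y)=\frac{A(y)}{\sqrt{(y-a)(\bar a-y)}}\quad\text{inside }J,\qquad
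 f=0\quad\text{outside }J,
\]
with $A$ real analytic on a neighbourhood of $J$.

Let $y(\varphi)$ be an analytic function on the circle with range $J$ and
exactly two critical points, both non-degenerate. If $w$ is analytic, of any
sign, then $y$ maps $w\,\diff\varphi$ to a density in $\mathcal H(J)$. Indeed,
the two inverse branches are analytic inside $J$. Near the minimum we can
write $y=a+t^2$ and $w\,\diff\varphi=\tilde w(t)\,\diff t$. The density is
then $[\tilde w(t)+\tilde w(-t)]/(2|t|)$, whose numerator is analytic in
$t^2$. The maximum is treated in the same way. This also gives the
\emph{endpoint rule}: at each end of $J$, the value of $A$ is the value of $w$
at the critical point times a positive factor independent of $w$.

Write $G_k=\exp[-(\nu y-k)^2]$. The last step of the next proof adapts the
tail comparison used by Teicher for finite Gaussian mixtures \cite{Teicher}.

\begin{lemma}\label{lem:sep}
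Let $k$ range over a finite set. For each $k$, let $J$ range over distinct
intervals in a compact subset of $(0,\infty)$, forming a finite union of
sequences with strictly increasing left ends. To each pair $(k,J)$ assign
$f_0,f_1,f_2\in\mathcal H(J)$, with summable $L^1$ norms. Suppose that
\begin{equation}
 \sum_{k,J}\int\left(f_0\,G_k+f_1\,\partial_yG_k+f_2\,\partial_kG_k\right)
 \diff y=0 \label{eq:zero}
\end{equation}
on an open interval of $\nu$. Then for every pair, $f_2=0$,
$f_0=\partial_yf_1$, and $f_1$ tends to zero at both ends of $J$.
\end{lemma}

\begin{proof}
The left side of (\ref{eq:zero}) is entire in $\nu$, so it vanishes for all
$\nu$. Let $D_{kJ}=f_0-\partial_yf_1$, as a distribution on the real line. If
$D_{kJ}$ vanishes inside $J$, then $f_1$ has no inverse-square-root term at
either end, because $f_0$ could not cancel its derivative. In that case $f_1$
tends to zero at the ends, and $D_{kJ}=0$. Otherwise $D_{kJ}$ is analytic
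inside $J$, and at each end it is asymptotic to a non-zero multiple of a
half-odd-integer power.

Fix $k$ and suppose that some $D_{kJ}\ne0$. Discard the zero terms. By
hypothesis the remaining intervals have a smallest left end $a$. Only finitely
many start at $a$, and the others start beyond some $a+\delta$.

The terms starting at $a$ cannot cancel just to the right of $a$. If they did,
they would cancel by analyticity up to the smallest of their right ends. These
right ends are distinct, so exactly one term is non-analytic there, a
contradiction. Thus $D_k=\sum_JD_{kJ}$ vanishes for $y<a$, and near $a$
\[
 D_k=c_{-1}\,\partial_y(y-a)_+^{-1/2}+\sum_{m\ge0}c_m(y-a)_+^{m-1/2},
\]
with some coefficient non-zero. Let $m\ge-1$ be the first such index. The
substitution $y=a+\tau/\nu^2$ gives
$G_k=e^{-(\nu a-k)^2}e^{-2a\tau+2k\tau/\nu-\tau^2/\nu^2}$. The contribution
from outside a neighbourhood of $a$ is exponentially smaller, so dominated
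convergence yields
\[
 \langle D_k,G_k\rangle\sim c\,\nu^{-2m-1}e^{-(\nu a-k)^2},
 \qquad c\ne0,\quad\nu\to+\infty .
\]

The same argument applies to $\sum_Jf_2$ if some $f_2\ne0$, with its own $a$
and $m$. Because $\partial_kG_k=2(\nu y-k)G_k$, the resulting power of $\nu$
is even instead of odd.

If the lemma failed, (\ref{eq:zero}) would therefore be a non-empty finite sum
of terms asymptotic to $c\,\nu^se^{-(\nu a-k)^2}$, with $c\ne0$, $a>0$ and
distinct triples $(a,k,s)$. One such term dominates all the others, so the sum
could not vanish.
\end{proof}

\subsection{Reconstruction of a ring system}

\begin{proof}[Proof of Theorem~\ref{th:rings}(a) and (c)]
For ring $j$ put $y=x/\sigma_j$ and $k=\nu_0/\sigma_j$. By
Theorem~\ref{th:horn}, each image contributes $\int fG_k\,\diff y$ with a
non-zero $f\in\mathcal H(J)$. Within one system the pairs $(k,J)$ are
distinct. Indeed, at equal $k$ different radii give different midpoints of
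$J$, and the images of one ring give strictly nested intervals.

Subtract the profiles of two systems that agree on an interval, and apply
Lemma~\ref{lem:sep} with $f_1=f_2=0$. The systems must have the same pairs
$(k,J)$ and the same density for each pair. Grouping the pairs by $k$ and by
the midpoint of $J$ identifies the rings, and gives $N$, $\sigma_j$ and $n_j$.
The widest interval in each group is the primary image. Equations (\ref{eq:r})
and (\ref{eq:iota}) then give $r_j$ and $\iota_j$.

Each Cartesian component of $\mu\vec C$ has the same form, with analytic
weights $\mu w\vec X$. These are absolutely summable because $b\le b_t$.
Lemma~\ref{lem:sep} therefore determines the moment density of each image as
well. By the endpoint rule, the ratio of the moment density to the flux
density of a primary image tends to $\mu\vec X_\pm$ at the two ends. By
(\ref{eq:pixels}),
\[
 \mu(\vec X_--\vec X_+)=\frac{2\mu L_0}{\sin\iota}\,\vec e_\xi,\qquad
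 \mu(\vec X_-+\vec X_+)=2\mu\eta_*\,\vec e_\eta .
\]
The first vector gives $\mu$ and $\vec e_\xi$, and hence
$\vec e_\eta=\vec e_\xi\times\vec o$. The second gives the sign of
$\cos\theta$. Together with $\iota$, these determine $\vec n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stable}]
The map $\lambda\mapsto F_\lambda\in L^2(\mathcal B)$ is smooth, and it is
injective by Theorem~\ref{th:rings}(a). Its differential is
\[
 \delta F=\sum_j\int_0^{2\pi}\left(\delta w\,G_k+w\,\delta y\,\partial_yG_k
 +w\,\delta k\,\partial_kG_k\right)\diff\varphi ,
\]
which has the form (\ref{eq:zero}). Suppose $\delta F=0$, and apply
Lemma~\ref{lem:sep}. For each ring, $f_2=0$ gives $\delta\sigma=0$. Since
$f_1$ vanishes at the ends, the endpoint rule gives $\delta y=0$ at both
critical points, so $\delta x_\pm=0$. Then (\ref{eq:r}) and
$\partial L_0/\partial\iota>0$ give $\delta r=\delta\iota=0$. Hence $f_1=0$,
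so $f_0=0$ and $\delta(I_0\Delta r)=0$. The differential is thus injective.

If the estimate failed, there would be convergent sequences
$\lambda_m\ne\lambda'_m$ with
$\|F_{\lambda_m}-F_{\lambda'_m}\|/|\lambda_m-\lambda'_m|\to0$. Their limits
would agree by injectivity. A limit point of
$(\lambda_m-\lambda'_m)/|\lambda_m-\lambda'_m|$ would then be a unit vector in
the kernel of the differential.
\end{proof}

\subsection{Straight isophotes of a torus}

By (\ref{eq:er}), the surface equation along a ray reads
\begin{equation}
 \left(\cos\theta\cos\psi+\frac{\vec n\cdot\vec X}{b}\sin\psi\right)^2
 =1-\frac{E^2\ell^2u^2}{h(u)},\qquad u=U(\psi;P). \label{eq:hit}
\end{equation}
Since $\cos\theta\ne0$, this is a non-trivial polynomial equation for
$e^{\ii\psi}$, with coefficients rational in $u$ and $\vec X/b$.

\begin{proof}[Proof of Theorem~\ref{th:line}]
The first two assertions follow from (\ref{eq:gtorus}) and $h>0$. For the last
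one, take an equatorial circle inside the torus with radius $r>d$. The bound
$b(\pi/2)\ge b_s>r$ holds for all $r>3$. So the primary image of this circle
extends from $\xi=0$ to beyond $\xi=d$, and all its rays meet the torus.

Suppose now that $g$ is constant on a segment not contained in $\xi=d$. Let
$s$ be arc length along its line, with $P=1/(s^2+s_0^2)$. By
(\ref{eq:gtorus}), $h=(E/g-1)/(1-\xi/d)$, so $u$ is a rational function of
$s$. Either $u$ is constant, or it tends to $(1-E^2)/2$ as $s\to\infty$. On
the torus $0<(1-E^2)/2<u<1/3$, so in both cases the limit lies in $(0,1/3)$.
In particular, $P\not\equiv V(u)$.

On a suitable subsegment the emission angle is given at each point by one of
at most two analytic functions, (\ref{eq:first}) and (\ref{eq:second}). One of
them, $\psi(s)$, satisfies (\ref{eq:hit}) at uncountably many points, and
hence identically. So $e^{\ii\psi}$ is an algebraic function of $s$. Continue
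$\psi$ to large real $s$ along a complex path that avoids the finitely many
singular points. There
\begin{equation}
 \operatorname{Im}\psi=-\ln|e^{\ii\psi}|
 =c\ln s+\text{a Puiseux series in }1/s . \label{eq:puiseux}
\end{equation}

The continued function is still an integral of $\diff v/\sqrt{P-V}$ from $0$
to $u$ along some path. For small $P>0$, the roots of $V=P$ satisfy
$v_1<0<v_2<u<v_3$. The integrand is real on $(v_1,v_2)$ and imaginary on
$(v_2,v_3)$, and twice the integrals over these intervals generate the
periods. Hence, for a fixed integer $m$,
\[
 \operatorname{Im}\psi=\pm Q(u)+2m\,Q(v_3),\qquad
 Q(a)=\int_{v_2}^{a}\frac{\diff v}{\sqrt{V(v)-P}} .
\]

Split $Q$ at a small fixed value of $v$. The upper part is analytic in $1/s$.
In the lower part put $t=\sqrt{V(v)}$, so that
$\diff v=[1+2t+\tfrac{15}2t^2+\rho(t)]\,\diff t$ with $\rho=O(t^3)$ analytic.
The three explicit terms integrate to $-\tfrac12(1+\tfrac{15}4P)\ln P$ plus a
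function analytic in $P$. With $\tau=\sqrt{t^2-P}$, the remainder is
$\int(\rho/t)\,\diff\tau$. This is a constant plus $O(P)$, because $\rho/t$ is
a Lipschitz function of $t^2=\tau^2+P$. Altogether,
\[
 \operatorname{Im}\psi=(2m\pm1)\left(1+\frac{15}{4s^2}\right)\ln s
 +c_0+\frac{c_1}s+O(s^{-2}).
\]
The coefficient of $s^{-2}\ln s$ is non-zero, which contradicts
(\ref{eq:puiseux}).
\end{proof}

\subsection{Reconstruction of a torus}

For $P\ne0,1/27$, the solution of (\ref{eq:orbit}) is
$U=\tfrac16+2\wp(\psi+\psi_0)$, where the Weierstrass function has invariants
$g_2=1/12$ and $g_3=1/216-P/4$ (see, e.g., \cite{Gibbons}). Its modular
invariant is a non-constant rational function of $P$. The associated elliptic
curve $\mathcal E$ therefore has complex multiplication for only countably
many $P$. The functions $U$ and $e^{\ii\psi}$ are algebraically independent,
since shifts by a non-real period fix $U$ and give infinitely many values of
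$e^{\ii\psi}$.

We use the Ax--Schanuel theorem for semiabelian varieties, in the form of the
Schanuel property proved by Kirby \cite{Kirby} (see also \cite{Ax,BK}). Let
$\mathcal S$ be a complex semiabelian variety, and let $z$ be a germ of a
holomorphic curve in its Lie algebra. If the field generated by $z$ and
$\exp z$ has transcendence degree at most $\dim\mathcal S$ over $\mathbb C$,
then $z$ lies in a constant translate of the Lie algebra of a proper algebraic
subgroup.

Take $\mathcal S=(\mathbb C^*)^2\times\mathcal E^2$ with no complex
multiplication. Its connected algebraic subgroups are products of subgroups of
the two factors, each defined by integer relations. We obtain the following
statement.
\begin{quote}
(AS) Let $\psi_1,\psi_2$ be non-constant analytic germs of one variable. If
the six functions $\psi_j$, $e^{\ii\psi_j}$, $U(\psi_j)$ have transcendence
degree at most four, then $\psi_2=q\psi_1+c$ with $q$ rational and non-zero
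and $c$ constant.
\end{quote}

\begin{proof}[Proof of Theorem~\ref{th:tori}]
Label the tori $j=1,2$, and put $\vec a_j=\vec o\times\vec n_j/\ell_j\ne0$. By
(\ref{eq:gtorus}), equality of the fluxes means
\begin{equation}
 1+(1-\vec a_1\cdot\vec X)h_1=\kappa\,[1+(1-\vec a_2\cdot\vec X)h_2],
 \qquad \kappa=\frac{E_1I_{e1}^{1/4}}{E_2I_{e2}^{1/4}} . \label{eq:equal}
\end{equation}

\emph{Step 1: restriction to a circle.} By Fubini's theorem, uncountably many
circles $|\vec X|=b$ contain uncountably many of the given pixels. Choose one
such that:
\begin{itemize}
\item $P\ne1/27$, and $\mathcal E$ has no complex multiplication;
\item if the rays have a turning point, then $\sin2T\ne0$, where $T=T(p;0)$;
\item no ray meets either torus at a point with $\sin\psi=0$.
\end{itemize}
Each condition excludes only countably many $b$. For the second, $T$ is
strictly increasing in $p$. For the third, (\ref{eq:hit}) leaves finitely many
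values of $u$, and then $P=P(u,m\pi)$ with $m$ an integer.

Let $\chi$ be the polar angle on this circle. Equation (\ref{eq:hit}),
multiplied by $h$, is an analytic equation in $(\chi,\psi)$ that fails at
$\psi=0$. Apart from countably many values of $\chi$, its solutions therefore
lie on countably many analytic graphs $\psi(\chi)$. Some pair of graphs
$\psi_1(\chi),\psi_2(\chi)$ gives the actual emission angles at uncountably
many of our pixels. For this pair (\ref{eq:equal}) holds identically, with
$u_j=U(\psi_j)$. Neither $\psi_j$ is constant, since $\vec n_j\cdot\vec X$
varies and (\ref{eq:hit}) would then force $\sin\psi_j=0$.

\emph{Step 2: transcendence degree.} By (\ref{eq:equal}), $u_2$ lies in the
field $\mathbb C(e^{\ii\chi},u_1)$. By (\ref{eq:hit}), both $e^{\ii\psi_j}$
are algebraic over this field. Since $e^{\ii\psi_1}$ and $u_1$ are
algebraically independent, so are $e^{\ii\chi}$ and $u_1$. Adjoining $\psi_1$
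and $\psi_2$ gives transcendence degree at most four, and (AS) yields
$\psi_2=q\psi_1+c$. As functions of $\psi_1$, both $u_1$ and $u_2$ are then
elliptic with a common lattice of periods. Hence $u_2$ is algebraic over
$\mathbb C(u_1)$.

\emph{Step 3: energy, intensity and projected axis.} The functions
$1,\cos\chi,\sin\chi$ are linearly independent over the algebraic closure of
$\mathbb C(u_1)$. So (\ref{eq:equal}) splits into
\[
 1+h_1=\kappa(1+h_2),\qquad h_1\vec a_1=\kappa h_2\vec a_2 .
\]
These give $h_1(\vec a_1-\vec a_2)=(1-\kappa)\vec a_2$. Since $h_1$ is not
constant, $\vec a_1=\vec a_2$, $\kappa=1$ and $h_1=h_2$. The last equality
reads
\[
 E_1^2\,[1-2U(q\psi+c)]=E_2^2\,[1-2U(\psi)] .
\]
Both sides have the same period lattice, so $q=\pm1$. Every pole of $U$ is
double with leading coefficient $2$, so $E_1=E_2$. It follows that $u_1=u_2$
and $I_{e1}=I_{e2}$. Because $\vec a=\vec e_\xi/d$, the tori also share $d$,
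$\vec e_\xi$ and $\vec e_\eta$.

\emph{Step 4: inclination.} Put $t_j=\cot\theta_j\ne0$ and
$R_j=t_j\cos\psi_j+(\eta/b)\sin\psi_j$. Equation (\ref{eq:hit}) gives
$R_j^2=1+t_j^2-E_1^2d^2u_1^2/h_1$, so $R_j$ is algebraic over
$\mathbb C(u_1)$. Eliminating $\eta$, we find
\begin{equation}
 (R_1-t_1\cos\psi_1)\sin\psi_2=(R_2-t_2\cos\psi_2)\sin\psi_1 .
 \label{eq:last}
\end{equation}
The two emission points have equal radii and lie on the same ray. Hence either
$\psi_2=\psi_1$ or $\psi_2=2T-\psi_1$, and by analyticity one of these holds
identically. In both cases (\ref{eq:last}) is a Laurent polynomial relation
for $e^{\ii\psi_1}$ with coefficients algebraic over $\mathbb C(u_1)$. It must
therefore be a formal identity in $\psi_1$, with $R_1$ and $R_2$ held fixed.

In the second case, setting $\psi_1=0$ and $\psi_1=\pi$ in this identity gives
$(R_1\mp t_1)\sin2T=0$. Then $t_1=0$, which is excluded. In the first case the
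identity gives $t_1=t_2$. Thus $\theta_1=\theta_2$ and $\vec n_1=\vec n_2$,
and $\ell=d\sin\theta$ is the same for both tori.
\end{proof}

\end{document}
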